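\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newenvironment{thm}{\subsection{}{\textbf{Theorem.}}\em}{\bigskip}
\newenvironment{prop}{\subsection{}{\textbf{Proposition.}}\em}{\bigskip}
\newenvironment{cor}{\subsection{}{\textbf{Corollary.}}\em}{\bigskip}
\newenvironment{lem}{\subsection{}{\textbf{Lemma.}}\em}{\bigskip}
\newenvironment{rem}{\subsection{}{\textbf{Remark.}}}{\smallskip}
\newenvironment{pf}[1][Proof]{\noindent{\textbf{#1.}}}{\hfill$\Box$\bigskip}

\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbN}{\mathbb N}
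\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsr}{\mathrm{Bsr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Bass stable rank of nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Bass stable rank of every nest algebra on a separable Hilbert space, answering a question of Davidson, Levene, Marcoux and Radjavi. The value is $1$, $2$ or $\infty$, and it is $1$ exactly when the nest is countable with finite dimensional atoms. In particular, the upper triangular operators on $\ell^2$ have Bass stable rank one, although both of their topological stable ranks are infinite. This is a non-commutative analogue of Treil's theorem for $H^\infty$, and it solves Feintuch's strong stabilization problem for discrete time-varying linear systems.
\end{abstract}

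\maketitle

\section{Introduction}

The stable rank of a ring was introduced by Bass~\cite{Bass} in order to control stabilization in algebraic $K$-theory. For a unital ring $\cA$, let $Lg_n(\cA)$ be the set of $n$-tuples which generate $\cA$ as a left ideal. The \emph{Bass stable rank} $\bsr(\cA)$ is the least $n\ge1$ such that for every $(a_1,\dots,a_{n+1})\in Lg_{n+1}(\cA)$ there are $z_i\in\cA$ with
\[ (a_1+z_1a_{n+1},\dots,a_n+z_na_{n+1})\in Lg_n(\cA), \]
and it is $\infty$ if there is no such $n$. It does not increase on passing to a quotient. A ring of stable rank one is \emph{finite}, meaning that one-sided inverses are two-sided (see \cite{Vas71,Vas84}). Consequently $\bsr(\cA)=1$ if and only if for all $a,x\in\cA$ there is $z\in\cA$ such that $a+z(1-xa)$ is invertible.

For a Banach algebra, $\bsr(\cA)$ is bounded above by Rieffel's left and right topological stable ranks~\cite{Rie}. For algebras of analytic type it can be smaller, and it is harder to compute. The best known instance is the theorem of Treil~\cite{Treil} that $\bsr(H^\infty)=1$.

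Nest algebras have served as a non-commutative model for $H^\infty$ since the work of Arveson~\cite{Arv}. Davidson, Levene, Marcoux and Radjavi~\cite{DLMR} found among them the first Banach algebra whose two topological stable ranks differ. They also showed that both ranks are infinite for the algebra $\cT(\bbN)$ of upper triangular operators. Davidson and Ji~\cite{DJ} then determined the topological stable ranks of all nest algebras. These results give $\bsr(\cT(\cN))\le2$ for certain nests with rapidly growing atoms, and no upper bound otherwise. Question~3 of~\cite{DLMR} asks for the Bass stable rank of $\cT(\bbN)$, or of any nest algebra.

The same question arose in control theory. Feintuch~\cite{F04} asked whether every stabilizable time-varying linear system can be stabilized by a stable controller. He showed that the answer is negative in continuous time, where the Bass stable rank is infinite~\cite{F08} (see also~\cite{F10}), and he treated slowly varying systems in discrete time~\cite{F12}. To our knowledge, it was not even known whether $\bsr(\cT(\bbN))$ is finite.

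In the second section we prove that the triangular $n\times n$ matrices have stable rank one with bounds independent of $n$. This gives $\bsr(\cT(\bbN))=1$ and a positive solution of the discrete time problem. In the third section we treat arbitrary nests on a separable space. The Bass stable rank is $\infty$ if there is an infinite dimensional atom or a non-zero interval without atoms. Otherwise it is $1$ for countable nests and $2$ for uncountable ones (Theorem~\ref{main}).

\bigskip

We begin by collecting our tools. For the basic theory of nest algebras, see~\cite{Dav88}. We rely on the following three known results. The first is the theorem which solved the Kadison--Singer problem; Orr~\cite{Orr} has used that solution to describe the maximal ideals of nest algebras.

\begin{thm}\label{known}
\begin{itemize}
\item[(a)] \textup{(Marcus, Spielman and Srivastava \cite[Theorem~1.4]{MSS}.)} Let $\xi_1,\dots,\xi_k$ be independent, finitely supported random vectors in $\mathbb C^d$ with $\sum\mathbb E\,\xi_i\xi_i^*=1$ and $\mathbb E\|\xi_i\|^2\le\kappa$. Then $\|\sum\xi_i\xi_i^*\|\le(1+\sqrt\kappa)^2$ with positive probability.
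\item[(b)] \textup{(The Similarity Theorem \cite{Dav84}.)} An order isomorphism between nests on separable spaces which preserves the dimensions of all intervals is implemented by an invertible operator.
\item[(c)] \textup{(\cite[Section~2]{DJ}.)} A nest algebra on a separable space is finite if and only if the nest is countable and its atoms are finite dimensional.
\end{itemize}
\end{thm}

In (a) it is enough that $\sum\mathbb E\,\xi_i\xi_i^*\le1$, since short deterministic vectors can be added to obtain equality.

All of our upper bounds come from the next lemma. Roughly, it says that $a$ can be corrected to an invertible element modulo a left ideal if $1-a$ factors through a suitable element of that ideal.

\begin{lem}\label{absorb}
Let $\cA\subseteq\cB(\fH)$ be a unital norm closed algebra and $\cL$ a left ideal of $\cA$. Let $a,x,\gamma\in\cA$, and suppose that $r=1-xa$ and $\beta=\gamma a$ lie in $\cL$. Suppose that there are a Hilbert space $E$ and bounded operators $v,\psi:E\to\fH$ and $w,\varphi:\fH\to E$ such that
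\begin{itemize}
\item[(i)] $a=1-\psi\varphi$ and $w\beta v=1_E$;
\item[(ii)] $v\varphi$, $\psi w$ and $v\varphi rvw$ belong to $\cA$.
\end{itemize}
Then there are $z_1,z_2\in\cA$ such that $u=a+z_1r+z_2\beta\in a+\cL$ is invertible in $\cA$. The norms of $z_1$, $z_2$ and $u^{-1}$ are bounded in terms of the norms of the given operators.
\end{lem}

\begin{pf}
Define elements of $\cA$ by
\[ q=v\varphi,\quad b=\psi w\beta,\quad p=qr-(qrvw)\beta,\quad y=qx+(qrvw)\gamma . \]
Then $bq=1-a$, $p=q-ya$ and $pv=0$. The ranges of $p$ and $q$ lie in the range of $v$, so $p^2=pq=0$. With $t=1+2\|b\|$, we have
\[
\begin{bmatrix}1&0\\-ty&1\end{bmatrix}
\begin{bmatrix}a-b/t&-b/t\\ tq&1+tp\end{bmatrix}
\begin{bmatrix}1&-1\\0&1\end{bmatrix}
=\begin{bmatrix}a-b/t&-a\\ tp+yb&1\end{bmatrix}.
\]
In the middle factor, $1+tp$ has inverse $1-tp$, and its Schur complement is $a-b/t+bq=1-b/t$, which is invertible. So the right hand side is invertible in $\mathbb M_2(\cA)$. Hence its Schur complement
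\[ u=a-b/t+a(tp+yb) \]
is invertible in $\cA$. The form of $u$ and the bounds can be read off from these formulae.
\end{pf}

\begin{rem}\label{normal}
We shall often normalize a diagonal as follows. Let $\Delta:\cA\to\cA$ be a contractive, idempotent, unital homomorphism, let $a,x\in\cA$, and put $r=1-xa$. Suppose that $z\in\Delta(\cA)$ and that $d=\Delta(a)+z\Delta(r)$ is invertible in $\Delta(\cA)$. Set
\[ a'=d^{-1}(a+zr),\qquad x'=1+(1-a')xd . \]
Then
\[ \Delta(a')=\Delta(x')=1,\qquad 1-x'a'=(1-a')(1-xz)r\in\cA r . \]
If $\cL$ is a left ideal containing $r$, then $a+\cL=d(a'+\cL)$. So in looking for an invertible element of $a+\cL$, we may replace $(a,x)$ by $(a',x')$.

Such a $z$ always exists when $\Delta$ is the expectation onto the diagonal of an atomic nest algebra with finite dimensional atoms. Indeed, write $\Delta(a)=U|\Delta(a)|$ with $U$ a diagonal unitary, and take $z=U\Delta(r)^*$. If $\|a\|,\|x\|\le C$ and $C\ge1$, then
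\[ U^*d\ \ge\ C^{-1}\big(|\Delta(a)|^2+|\Delta(r)|^2\big)\ \ge\ C^{-1}(1+C^2)^{-1}. \]
In this case, all the new norms are bounded in terms of $C$.
\end{rem}

\section{Triangular matrices}

Call an element $u$ of a Banach algebra a \emph{$K$-unit} if it is invertible in the algebra and $\|u\|,\|u^{-1}\|\le K$. The following theorem is the core of the paper.

\begin{thm}\label{finite}
For each $C\ge1$ there is a constant $K=K(C)$ with the following property. If $\cT$ is a nest algebra on a finite dimensional space and $a,x\in\cT$ have norm at most $C$, then there is $z\in\cT$ with $\|z\|\le K$ such that $a+z(1-xa)$ is a $K$-unit.
\end{thm}

It is convenient to work with lower triangular matrices and to think of the index as time. A \emph{graded space} is a finite dimensional Hilbert space $\fH=\fH_1\oplus\dots\oplus\fH_n$, where some summands may be zero. An operator $T:\fH\to\fK$ between graded spaces is \emph{triangular} if $T\fH_{\ge t}\subseteq\fK_{\ge t}$ for all $t$. For an interval $I\subseteq[1,n]$ of integers, $\fH_I$, $\fH_{<I}$ and $\fH_{>I}$ are the sums of the $\fH_t$ with $t$ in, before and after $I$. We write $P_I$ for the projection onto $\fH_I$, and $T_I$ for the compression of $T$ to $I$. Compression is multiplicative on triangular operators. Also
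\begin{equation}\label{super}
\sum_J\rank T_J\le\rank T_I
\end{equation}
when $T$ is triangular and the $J$ are disjoint subintervals of $I$.

By Remark~\ref{normal}, we may assume that the diagonal blocks of $a$ and $x$ are identity matrices, and we may then refine the nest. So until Theorem~\ref{finite} is proved, \emph{$a$ and $x$ are lower triangular $n\times n$ matrices of norm at most $C$ with all diagonal entries equal to $1$}. Put
\[ r=1-xa,\qquad \beta=r-r^2=rxa, \]
and let $\mu(I)$ be the number of singular values of $\beta_I$ which exceed $1/36$.

The plan is to show that $a$ differs from a bounded unit by an operator whose rank on $I$ is a very small multiple of $\mu(I)$, for all $I$ in a suitable tree of intervals. A power of this error will then factor through $\beta$, and Lemma~\ref{absorb} will apply.

We allow ourselves to \emph{enlarge} $\fH$ to $\fH\oplus\fG$, where $\fG$ is any graded space. When we do so, $a$, $x$ and all units are extended by the identity and keep their names. Thus $r$ and $\beta$ are extended by zero, and $\mu$ is unchanged.

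The first step is an estimate for exterior powers. Recall that $\|\Lambda^mT\|$ is the product of the $m$ largest singular values of $T$.

\begin{lem}\label{wedge}
There is $C_1=C_1(C)>1$ such that $\|\Lambda^m a^{-1}\|\le C_1^{\,m+k}$ for $0\le m\le n$, where $k=\mu([1,n])$.
\end{lem}

\begin{pf}
Write $\beta=\beta_0+\beta_1$ with $\|\beta_0\|\le1/36$, $\rank\beta_1\le k$ and $\|\beta_1\|\le\|\beta\|$. On the domain $\Omega=\{\zeta:|\zeta|<3,\ |\zeta-1|>1/2\}$, the matrix $A(\zeta)=1-\zeta+\zeta^2\beta_0$ has an inverse of norm at most $4$. We have
\[ (1-\zeta r)(1-\zeta xa)=1-\zeta+\zeta^2\beta=A(\zeta)B(\zeta), \]
where $B(\zeta)=1+\zeta^2A(\zeta)^{-1}\beta_1$. At most $k$ singular values of $B(\zeta)$ exceed $1$, and none exceeds $C_2=1+36C^2(1+C^2)$.

Now $\det B(\zeta)=(1-\zeta)^n/\det A(\zeta)$ has no zeros in $\Omega$ and equals $1$ at the origin. So $k\log C_2-\log|\det B|$ is a non-negative harmonic function on $\Omega$, with value $k\log C_2$ at $0$. By Harnack's inequality, it is at most $\kappa k\log C_2$ on the circle $|\zeta|=2$, where $\kappa$ is an absolute constant. On this circle,
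\[ \|\Lambda^mB^{-1}\|=\frac{\|\Lambda^{n-m}B\|}{|\det B|}\le\frac{C_2^k}{|\det B|}\le C_2^{\kappa k}. \]
Since $(1-\zeta r)^{-1}=(1-\zeta xa)B^{-1}A^{-1}$, it follows that
\[ \|\Lambda^m(1-\zeta r)^{-1}\|\le(4+8C^2)^mC_2^{\kappa k}\quad\text{for } |\zeta|=2. \]
As $r$ is nilpotent, $\Lambda^m(1-\zeta r)^{-1}$ is a polynomial in $\zeta$. By the maximum principle the same bound holds at $\zeta=1$. Finally, $a^{-1}=(1-r)^{-1}x$.
\end{pf}

\begin{lem}\label{average}
For each $\eta>0$ there is $M=M(C,\eta)\ge1$ such that, for every interval $I$, there is a triangular $M$-unit $u$ on an enlargement of $\fH_I$ with $\rank(u-a_I)\le\eta\mu(I)$.
\end{lem}

\begin{pf}
The pair $(a_I,x_I)$ satisfies our standing assumptions, so we may take $I=[1,n]$. Let $k=\mu(I)$ and $\delta=C_1^{-1-2/\eta}$. Starting from $V_0=0$, define subspaces $F_t$ and $V_t$ of $\fH_{\le t}$ as follows. Restrict $a_{[1,t]}$ to $V_{t-1}\oplus\fH_t$. Let $F_t$ be the span of the right singular vectors of this restriction with singular value less than $\delta$, and let $V_t=(V_{t-1}\oplus\fH_t)\ominus F_t$. Then
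\[ \fH_{\le t}=V_t\oplus F_1\oplus\dots\oplus F_t, \]
and $a_{[1,t]}$ is bounded below by $\delta$ on $V_t$.

Let $\omega_t$ be the product of the singular values of $a_{[1,t]}|_{V_t}$, with $\omega_0=1$. The operator $a_{[1,t]}$ is the identity on $\fH_t$, and on $V_{t-1}$ it agrees with $a_{[1,t-1]}$ modulo $\fH_t$. So it multiplies volumes in $V_{t-1}\oplus\fH_t$ by $\omega_{t-1}$, and therefore $\omega_t\ge\delta^{-\dim F_t}\omega_{t-1}$. Let $F=\bigoplus F_t$ and $m=\dim F$. Since $\det a=1$,
\[ \delta^{-m}\le\omega_n\le\|\Lambda^{n-m}a\|=\|\Lambda^ma^{-1}\|\le C_1^{\,m+k}. \]
Hence $m\le\eta k/2$.

Regard $F=\bigoplus F_t$ as a graded space in its own right. The orthogonal projection $\pi:\fH\to F$ is triangular, because $F_t\subseteq\fH_{\le t}$. Let $\fK=\fH\oplus F$ and $c=\left[\begin{smallmatrix}a\\ \pi\end{smallmatrix}\right]:\fH\to\fK$. The decomposition of $\fH_{\le t}$ above shows that every $c_{[1,t]}$ is bounded below by $1/M_0$, where $M_0=(C+2)/\delta$.

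It follows that $c$ has a triangular left inverse $y$ with $\|y\|\le M_0$. This is a form of Arveson's interpolation theorem~\cite{Arv}, and we recall the argument. Given such an inverse $y'$ for $c_{[1,t-1]}$, we seek $y''$ with
\[ P_{[1,t-1]}y''=y'P_{[1,t-1]}\quad\text{and}\quad y''c_{[1,t]}=1. \]
These conditions prescribe one row and one column of a $2\times2$ operator matrix. Both have norm at most $M_0$, and they agree in their common entry. Parrott's theorem~\cite{Par} fills in the last entry without exceeding this bound.

It remains to complete $c$ to a unit (compare \cite[Section~2]{DJ}). The triangular idempotent $e=1-cy$ maps $\fK_{\ge t}$ onto $\fK_{\ge t}\cap\ker y$, which has the same dimension as $F_{\ge t}$. So there is an isometry $j:F\to\fK$ with $jF_{\ge t}=e\fK_{\ge t}$ for all $t$. The operator $u=[\,c\ \ j\,]$ on $\fK$ is triangular, with triangular inverse $\left[\begin{smallmatrix}y\\ j^*e\end{smallmatrix}\right]$, and both norms are bounded in terms of $C$ and $\eta$. The compression of $u$ to $\fH$ is $a$, so $\rank(u-a\oplus1)\le2m\le\eta k$.
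\end{pf}

We now fix the tree. Single points have $\mu=0$, and adding an endpoint to an interval increases $\mu$ by $0$ or $1$, since it adds only one non-zero row or column to $\beta_I$. Thus if $I=[s,s']$ and $s<s'$, the function $\mu([s,t])-\mu([t+1,s'])$ of $t\in[s,s'-1]$ passes from a non-positive to a non-negative value in steps of at most $2$. So $I$ splits into two non-empty intervals $I'$ and $I''$ with
\begin{equation}\label{balanced}
|\mu(I')-\mu(I'')|\le1 .
\end{equation}
Split $[1,n]$ in this way, and repeat until single points are reached. Let $\cD$ be the binary tree of all intervals which occur. Let $\cD'$ be $\cD$ without its root, and write $\hat I$ for the parent of $I\in\cD'$.

The next lemma produces one unit which is good on every interval of $\cD$. It is a stopping time argument of the kind familiar from corona constructions~\cite{Gar}, with rank in place of measure.

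\begin{lem}\label{glue}
Let $\eta$ and $M$ be as in Lemma~\ref{average}. There is a triangular $M^3$-unit $f$ on an enlargement of $\fH$ such that
\[ \rank(f-a)_I\le57\eta\mu(I)\quad\text{for all } I\in\cD. \]
\end{lem}

\begin{pf}
Put $\nu=\eta\mu$. We show by induction on the length of $I\in\cD$ that there is a triangular $M^3$-unit $f^I$ on an enlargement of $\fH_I$ such that
\[ \rank(f^I-a_I)\le3\nu(I)\quad\text{and}\quad\rank(f^I-a_I)_{I'}\le57\nu(I') \]
for all $I'\in\cD$ with $I'\subseteq I$.

Let $u$ be given by Lemma~\ref{average} for $I$, and put $\rho(I')=\rank(u-a_I)_{I'}$. Let $J$ run over the maximal members of $\cD$ contained in $I$ for which $\rho(J)>19\nu(J)$. These are disjoint, and they are proper subintervals because $\rho(I)\le\nu(I)$. (There may be none.) For each $J$ we have $f^J$ from the inductive hypothesis and an $M$-unit $u^J$ from Lemma~\ref{average}. Pass to a common enlargement.

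Since $\rank(f^J-u^J)\le4\nu(J)$, at most $8\nu(J)$ singular values of $f^J$ lie outside $[M^{-1},M]$. Let $Q_J$ be the span of the corresponding left singular vectors. Enlarge once more, by adding a copy $Q_J'$ of $Q_J$ at some time in $J$. Let $U$ be the selfadjoint unitary which exchanges each $Q_J$ with $Q_J'$ and fixes the orthogonal complement of these spaces. Define
\[ u_0=1\oplus\bigoplus_Ju_J,\qquad d=1\oplus\bigoplus_Jf^J,\qquad c=uu_0^{-1},\qquad f^I=UcUd, \]
where $1$ acts at the times lying in no $J$. The operator $c$ is an $M^2$-unit with $c_J=1$ for each $J$. Since $U$ acts only within the blocks $J$, the operator $UcU$ is again triangular, with $(UcU)_J=1$. So $f^I$ is triangular and $(f^I)_J=f^J$.

The space $\bigoplus Q_J'$ reduces $c$, which is the identity there. Hence $Q=\bigoplus Q_J$ reduces $UcU$, which is the identity on $Q$. Also $Q$ reduces $dd^*$. Therefore $Q$ reduces $f^I(f^I)^*$. On $Q$ this operator equals $dd^*$, whose spectrum lies in $[M^{-6},M^6]$. On $Q^\perp$ we have $M^{-2}\le dd^*\le M^2$, and so again $M^{-6}\le f^I(f^I)^*\le M^6$. Thus $f^I$ is an $M^3$-unit.

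If $I'$ is contained in some $J$, the rank estimate holds by induction. Otherwise $\rho(I')\le19\nu(I')$, and each $J$ is contained in $I'$ or disjoint from it. Compress the identity
\[ f^I-a_I=(UcU-c)d+c(d-u_0)+(u-a_I) \]
to $I'$. With sums taken over $J\subseteq I'$, we obtain
\begin{align*}
\rank(f^I-a_I)_{I'}&\le\sum16\nu(J)+\sum\big(3\nu(J)+\rho(J)\big)+\rho(I')\\
&\le2\sum\rho(J)+\rho(I')\ \le\ 3\rho(I'),
\end{align*}
by \eqref{super}. This is at most $57\nu(I')$, and at most $3\nu(I)$ when $I'=I$.
\end{pf}

Next we turn rank estimates into a factorization with controlled norms.

\begin{lem}\label{schedule}
Let $T$ be a triangular operator with zero diagonal blocks on a graded space $\fK$. There are mutually orthogonal subspaces $E_I$, $I\in\cD'$, such that $T$ vanishes on $(\bigoplus E_I)^\perp$ and, for all $I\in\cD'$,
\[ E_I\subseteq\fK_{<I},\qquad T^2E_I\subseteq\fK_{>I},\qquad\sum_{J\subseteq I}\dim E_J\le2\rank T_{\hat I}. \]
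\end{lem}

\begin{pf}
By Gaussian elimination in a basis adapted to the grading, $T=g\sigma g'$, where $g$ and $g'$ are invertible lower triangular matrices and $\sigma$ is a partial permutation matrix. Then $\sigma$ is triangular with zero diagonal blocks, and $\rank\sigma_I=\rank T_I$ for all $I$. Thus
\[ T=\sum_\alpha y_\alpha x_\alpha^*,\qquad x_\alpha\in\fK_{\le s_\alpha},\quad y_\alpha\in\fK_{\ge t_\alpha},\quad s_\alpha<t_\alpha, \]
where exactly $\rank T_I$ of the indices $\alpha$ satisfy $[s_\alpha,t_\alpha]\subseteq I$.

For $1\le t<n$, let $I^t$ be the unique member of $\cD$ which is split between $t$ and $t+1$. Define $\tau_\alpha$ so that $I^{\tau_\alpha}$ is the smallest member of $\cD$ containing $[s_\alpha,t_\alpha]$. Then $s_\alpha\le\tau_\alpha<t_\alpha$. Put
\[ X_t=\operatorname{span}\{x_\alpha:\tau_\alpha\le t\},\qquad F_t=X_t\ominus X_{t-1}. \]
Then $F_t\subseteq\fK_{\le t}$, $TF_t\subseteq\fK_{>t}$, and $T$ vanishes on $(\bigoplus F_t)^\perp$. Since $\dim F_t\le\#\{\alpha:\tau_\alpha=t\}$,
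\begin{equation}\label{cuts}
\sum_{t:\,I^t\subseteq I}\dim F_t\le\rank T_I\quad\text{for all } I\in\cD.
\end{equation}

Fix $t$, and let $I_1\supset\dots\supset I_l=\{t+1\}$ be the members of $\cD$ with left endpoint $t+1$. So $\hat I_1=I^t$, and $\hat I_j=I_{j-1}$ for $j\ge2$. Let $Y_0=0$ and $Y_j=F_t\cap\ker(P_{I_j}T^2)$. For $\xi\in F_t$ we have $P_{I_j}T^2\xi=T_{I_j}P_{I_j}T\xi$. So $Y_j$ has codimension at most $\rank T_{I_j}$ in $F_t$ for $j\ge1$, and $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_l=F_t$. Define $E_{I_j}=Y_j\ominus Y_{j-1}$. Put $E_I=0$ when $I$ has left endpoint $1$.

Only the dimension estimate remains. The intervals $J\subseteq I$ which do not share the left endpoint of $I$ contribute at most $\rank T_I$, by \eqref{cuts}. If $I=I_j$, the others contribute $\dim(F_t\ominus Y_{j-1})$. This is at most $\rank T_{\hat I}$, by the last paragraph if $j\ge2$ and by \eqref{cuts} if $j=1$.
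\end{pf}

The following lemma is our only use of Theorem~\ref{known}(a). It is a variant of the selector theorems of Bownik and Londner~\cite{BL}.

\begin{lem}\label{select}
For each $B\ge1$ there is an integer $\ell(B)$ with the following property. Let $A$ be a finite matrix with zero diagonal and $\|A\|\le B$, whose indices are partitioned into groups of size $\ell(B)$. Then one index can be chosen from each group so that the corresponding principal submatrix has norm at most $1/2$.
\end{lem}

\begin{pf}
Suppose first that $A=A^*$ and that the groups have size $m$. Then $1+A/B$ is the Gram matrix of unit vectors $u_i$ with $\sum u_iu_i^*\le2$. Choose one vector uniformly and independently from each group, and multiply it by $\sqrt{m/2}$. Theorem~\ref{known}(a), with $\kappa=m/2$, gives a choice of the $u_i$ whose Gram matrix has norm at most $(1+\sqrt{2/m})^2$. For $m=m(B)$ large enough, the corresponding submatrix of $A$ is therefore bounded above by $1/4$. In general, take $\ell(B)=m^4$ and apply this successively to $\pm\operatorname{Re}A$ and $\pm\operatorname{Im}A$, each time dividing what remains of each group into sets of size $m$.
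\end{pf}

Fix $\ell=\ell\big(1+36C^2(1+C^2)\big)$ and $\lambda=3\ell+1$. It is important that $\lambda$ depends only on $C$, and not on $\eta$ or $M$.

\begin{lem}\label{room}
Let $\fK$ be an enlargement of $\fH$. Let $E_I\subseteq\fK_{<I}$, $I\in\cD'$, be mutually orthogonal subspaces with $\sum_{J\subseteq I}\dim E_J\le\mu(I)/\lambda$ for all $I\in\cD'$. Let $\varphi:\fK\to E=\bigoplus E_I$ be the orthogonal projection. Then there are an isometry $v:E\to\fK$ and an operator $w:\fK\to E$, with $\|w\|\le72$ and $w\beta v=1$, such that
\begin{itemize}
\item[(a)] $\psi w$ is triangular whenever $\psi:E\to\fK$ satisfies $\psi E_I\subseteq\fK_{>I}$ for all $I$;
\item[(b)] $v\varphi$ and $v\varphi rvw$ are triangular.
\end{itemize}
\end{lem}

\begin{pf}
Each $\fK_I$ has a subspace of dimension $\mu(I)$ on which $\beta_I$ is bounded below by $1/36$. Working from short intervals to long ones, choose inside it a subspace $V_I$ of dimension $\ell\dim E_I$ so that, with $W_I=\beta_IV_I$,
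\begin{equation}\label{orth}
V_I\perp V_J,\qquad W_I\perp W_J,\qquad W_I\perp\beta V_J,\qquad rV_I\perp E_J
\end{equation}
for all $J\subsetneq I$. This is possible, since \eqref{orth} imposes at most $\lambda\sum_{J\subsetneq I}\dim E_J$ linear conditions. Members of $\cD$ are nested or disjoint, so the $V_I$ are mutually orthogonal, and so are the $W_I$.

Let $V=\bigoplus V_I$. Let $w_0:\fK\to V$ be the inverse of $\beta_I:V_I\to W_I$ on each $W_I$, and zero on $(\bigoplus W_I)^\perp$. Then $\|w_0\|\le36$. The diagonal blocks of $G_0=w_0\beta|_V$ are identity operators. Its block from $V_J$ to $V_I$ vanishes if one of $I,J$ properly contains the other, by the second and third conditions of \eqref{orth}. It vanishes by triangularity if $I$ lies before $J$. Thus this block can be non-zero only if $J\preceq I$, by which we mean that $J=I$ or $J$ lies entirely before $I$.

Divide an orthonormal basis of each $V_I$ into groups of size $\ell$, and apply Lemma~\ref{select} to $G_0-1$. We obtain an isometry $v:E\to V$ with $vE_I\subseteq V_I$, such that $G=v^*G_0v$ satisfies $\|G-1\|\le1/2$. Put $w=G^{-1}v^*w_0$, so that $w\beta v=1$ and $\|w\|\le72$.

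Since $\preceq$ is transitive, the Neumann series shows that the block of $G^{-1}$ from $E_J$ to $E_I$ also vanishes unless $J\preceq I$. Hence the $E_I$-component of $w$ vanishes on $\fK_{>I}$. This gives (a).

The operator $v\varphi$ is triangular because $E_I\subseteq\fK_{<I}$ and $vE_I\subseteq\fK_I$. If $rV_I$ is not orthogonal to $E_J$, then $\min J>\min I$ by triangularity, and $J\not\subseteq I$ by \eqref{orth}. So $J$ lies after $I$. Thus $v\varphi rvE_I\subseteq\fK_{>I}$, and (a) completes the proof of (b).
\end{pf}

We shall use the Weierstrass factors: for each $k\ge2$ there is an entire function $h_k$ with
\begin{equation}\label{weier}
(1-\zeta)\exp\Big(\zeta+\frac{\zeta^2}2+\dots+\frac{\zeta^{k-1}}{k-1}\Big)=1-h_k(\zeta)\zeta^k .
\end{equation}
They take the place of the homotopy argument of Corach and Su\'arez~\cite{CS}.

\bigskip

\begin{pf}[Proof of Theorem~\ref{finite}]
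Take $\eta=1/(342\lambda)$, and let $f$ be the unit of Lemma~\ref{glue}, acting on $\fK=\fH\oplus\fG$. Put $S=1-f^{-1}a$. Then $\rank S_I\le57\eta\mu(I)$ for $I\in\cD$. In particular, the diagonal blocks of $S$ vanish.

Let $I\in\cD'$ have sibling $I'$. In the sum $S_{\hat I}^2=S_{\hat I}P_IS_{\hat I}+S_{\hat I}P_{I'}S_{\hat I}$, the two terms factor through $S_I$ and $S_{I'}$ by triangularity. So \eqref{balanced} gives $\rank S_{\hat I}^2\le57\eta(2\mu(I)+1)$. Apply Lemma~\ref{schedule} to $T=S^2$. The resulting subspaces satisfy
\[ \sum_{J\subseteq I}\dim E_J\le\frac{2\mu(I)+1}{3\lambda}. \]
The left side is an integer, so it is at most $\mu(I)/\lambda$ even when $\mu(I)=0$. Let $\varphi$, $v$ and $w$ be as in Lemma~\ref{room}.

Put $g=\exp(S+S^2/2+S^3/3)f^{-1}$ and $\psi=h_4(S)S^4|_E$. By \eqref{weier} and Lemma~\ref{schedule},
\[ ga=1-h_4(S)S^4=1-\psi\varphi\quad\text{and}\quad\psi E_I\subseteq\fK_{>I}. \]
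Moreover $r=1-(xg^{-1})(ga)$ and $\beta=(rxg^{-1})(ga)=(1-r)r$. So Lemma~\ref{absorb} applies to $ga$ and the left ideal generated by $r$. After multiplying by $g^{-1}$, we obtain a triangular operator $Z$ on $\fH\oplus\fG$ such that
\[ (a\oplus1)+Z(r\oplus0)=\begin{bmatrix}a+Z_{11}r&0\\ Z_{21}r&1\end{bmatrix} \]
is invertible. The norms of $Z$ and of this inverse are bounded in terms of $C$ alone. Hence $z=Z_{11}$ has the required properties.
\end{pf}

\begin{cor}\label{integers}
Theorem~\ref{finite} holds, with the same constant, for every atomic nest whose atoms are finite dimensional and are ordered like an interval of $\bbZ$. In particular,
\[ \bsr(\cT(\bbN))=1 . \]
\end{cor}

\begin{pf}
Exhaust the space by an increasing sequence of finite dimensional intervals $I_k$. Theorem~\ref{finite} gives $z_k$ and $y_k=(a_{I_k}+z_kr_{I_k})^{-1}$, where $r=1-xa$. Extend them by zero, and let $(z,y)$ be a \textsc{wot}-cluster point. Compression to each $I_j$ is a \textsc{wot}-to-norm continuous homomorphism. So $y$ is the inverse of $a+zr$, and the bounds persist.
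\end{pf}

\begin{rem}
Corollary~\ref{integers} solves the problem of~\cite{F04} in discrete time. A system with finitely many inputs and outputs is an infinite block lower triangular matrix $P$, and it is \emph{stable} if it is bounded on $\ell^2$. By a theorem of Dale and Smith~\cite{DS}, a stabilizable system has the form $P=ba^{-1}$, where $xa+yb=1$ and $a,b,x,y$ are stable. Choose a stable $z$ so that $u=a+zyb$ has a stable inverse, and put $k=zy$. Then
\[ k,\qquad(1+kP)^{-1}=au^{-1}\quad\text{and}\quad P(1+kP)^{-1}=bu^{-1} \]
are all stable. Thus \emph{every stabilizable discrete time-varying linear system is stabilized by a stable controller}. The norm of the controller is bounded in terms of the norms of $a$, $x$ and $y$.
\end{rem}

\section{General nest algebras}

We can now compute the Bass stable rank for all nests. By an \emph{interval} of $\cN$ we mean a non-zero subspace $N'\ominus N$ with $N<N'$ in $\cN$.

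\begin{thm}\label{main}
Let $\cN$ be a nest on a separable complex Hilbert space $\fH$.
\begin{itemize}
\item[(a)] If $\cN$ is countable and its atoms are finite dimensional, then $\bsr(\cT(\cN))=1$.
\item[(b)] If $\cN$ is uncountable, its atoms are finite dimensional, and every interval contains an atom, then $\bsr(\cT(\cN))=2$.
\item[(c)] In all other cases, $\bsr(\cT(\cN))=\infty$.
\end{itemize}
\end{thm}

The Cantor nest on $\ell^2(\mathbb Q)$ is an example of (b). The same three classes appear in the results of Davidson and Ji on completing a row to an invertible matrix \cite[Section~2]{DJ}.

Each class is preserved by $\cN\mapsto\cN^\perp$. So we may keep our lower triangular conventions and work with $\cT=\cT(\cN^\perp)$. Thus $\xi\zeta^*\in\cT$ whenever $\zeta\in N$ and $\xi\perp N$ for some $N\in\cN$. We write $P(N)$ for the projection onto $N$. For an interval $I=N'\ominus N$, we write $I^+=N'$, and we say that a subspace is \emph{later} than $I$ if it is orthogonal to $I^+$. If $\cP$ is a family of orthogonal intervals spanning $\fH$, then $\Delta_\cP(T)=\bigoplus_{J\in\cP}T_J$ is a homomorphism of $\cT$ as in Remark~\ref{normal}. We write $\Delta$ when $\cP$ is the set of atoms of an atomic nest.

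In infinite dimensions, the following simple perturbation replaces Lemma~\ref{schedule}.

\begin{lem}\label{perturb}
Let $(e_i)_{i\ge1}$ be a finite or infinite orthonormal sequence with closed span $E$, and let $\varphi:\fH\to E$ be the orthogonal projection. Suppose that $T\in\cT$ vanishes on $E^\perp$, and that $N_i\in\cN$ satisfy $e_i\in N_i$ and $\|P(N_i)Te_i\|\le2^{-i-1}$. Then there is an invertible $u\in\cT$ such that $u(1-T)=1-\psi\varphi$, where $\psi e_i\perp N_i$ for all $i$.
\end{lem}

\begin{pf}
The operator $T_0=\sum(P(N_i)Te_i)e_i^*$ has norm at most $1/2$, and $T_1=T-T_0=\sum(P(N_i)^\perp Te_i)e_i^*$ lies in $\cT$. Hence $T_0\in\cT$. Take $u=(1-T_0)^{-1}$ and $\psi=uT_1|_E$.
\end{pf}

When we replace $a$ by $ua$ for an invertible $u$, we also replace $x$ by $xu^{-1}$, so that $xa$ is unchanged.

\begin{prop}\label{two}
If $\cN$ is atomic with finite dimensional atoms, then $\bsr(\cT)\le2$.
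\end{prop}

\begin{pf}
We first prove the following claim. \emph{If $\cL$ is a left ideal with $\cT a+\cL=\cT$, and $\cL$ contains an element $b$ with $\Delta(b)$ invertible, then $a+\cL$ contains an invertible element.}

We may assume that $\Delta(b)=1$. Choose $x$ with $r=1-xa\in\cL$. Call two atoms equivalent if only finitely many atoms lie between them. The equivalence classes span a family $\cP$ of intervals, and Corollary~\ref{integers} applies to each of them with one constant. By Remark~\ref{normal}, we may therefore assume that $\Delta_\cP(a)=\Delta_\cP(x)=1$. Put $T=1-a$ and $\beta=bxa=b-br\in\cL$. Then $\Delta(\beta)=1$.

Choose an orthonormal basis of $\fH$ consisting of vectors in atoms, and let $(e_i)$ list those basis vectors not annihilated by $T$. For each $i$, there are infinitely many atoms $A$, later than the atom containing $e_i$, with
\[ \|P(A^+)Te_i\|\le2^{-i-1}. \]
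To see this, let $e_i\in J\in\cP$, so that $0\ne Te_i\perp J^+$. If $J$ has no last atom, we may use atoms of $J$. Otherwise $J^+\ne\fH$ has no immediate successor in $\cN$, and we may use the atoms later than $J$ which are sufficiently close to $J^+$.

Unit vectors in distinct atoms tend weakly to zero. So we can choose inductively distinct atoms $A_i$ as above, and unit vectors $v_i\in A_i$, with
\[ |\ip{\beta v_i}{v_j}|+|\ip{\beta v_j}{v_i}|\le2^{-i-j}\quad\text{for } j<i. \]
By Lemma~\ref{perturb}, we may assume that $a=1-\psi\varphi$ with $\psi e_i\perp A_i^+$. Define an isometry by $ve_i=v_i$. Then $v\varphi$, $\psi v^*$ and $\Pi=vv^*$ lie in $\cT$. The operator $G=v^*\beta v$ satisfies $\|G-1\|\le1/2$. With $w=G^{-1}v^*$, we have $w\beta v=1$ and
\[ vw=\sum_{k\ge0}\big(\Pi(1-\beta)\big)^k\Pi\in\cT . \]
Hence $\psi w=(\psi v^*)(vw)$ and $(v\varphi)r(vw)$ lie in $\cT$. The claim follows from Lemma~\ref{absorb}.

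Now suppose that $x_1a_1+x_2a_2+x_3a_3=1$ in $\cT$. By Remark~\ref{normal} applied to $(a_2,x_2)$, there is an element $b=a_2+d_1a_1+d_3a_3$ with $d_1,d_3\in\cT$ and $\Delta(b)$ invertible. The claim, with $\cL=\cT b+\cT a_3$, gives an invertible element $a_1+yb+za_3$. So $(a_1+za_3,b)\in Lg_2(\cT)$. Subtracting $d_1(a_1+za_3)$ from $b$, we find that
\[ \big(a_1+za_3,\ a_2+(d_3-d_1z)a_3\big)\in Lg_2(\cT), \]
as required.
\end{pf}

For a general countable nest the limit argument of Corollary~\ref{integers} breaks down, because multiplication is not jointly \textsc{wot}-continuous. It can be rescued when the essential norm $\|1-xa\|_e$ is small.

\begin{lem}\label{narrow}
For each $C\ge1$ there is $K_1\ge1$ with the following property. Let $\cN$ be countable with finite dimensional atoms. Let $a,x\in\cT$ have norm at most $C$, with $\Delta(a)=\Delta(x)=1$, and suppose that $r=1-xa$ has $\|r\|_e<1/2$. Then there is $z\in\cT$ with $\|z\|\le K_1$ such that $a+zr$ is a $K_1$-unit.
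\end{lem}

\begin{pf}
In this proof, ``controlled'' means bounded in norm by a function of $C$. Choose the projection $Q$ onto a finite sum of atoms so that $r_0=rQ^\perp$ has norm at most $1/2$. Put
\[ k=(1-r_0)^{-1}rQ,\qquad x_1=(1-r_0)^{-1}x+kx,\qquad p=kr . \]
These are controlled elements of $\cT$, and $x_1a=1-p$. The operator $p$ has finite rank and $\Delta(p)=0$. All its powers have trace zero, so it is nilpotent. Thus $a$ is left invertible in $\cT$, and hence invertible by Theorem~\ref{known}(c). Its inverse need not be controlled.

Let $\cF$ be a finite subnest of $\cN$, and let $\cT_\cF\supseteq\cT$ be its lower triangular algebra. Since $a^*a+p^*p\ge(1+\|x_1\|^2)^{-1}$, block Cholesky factorization gives $a^*a+p^*p=c^*c$, where $c$ and $c^{-1}$ are controlled elements of $\cT_\cF$. The operator $\theta=ac^{-1}$ is invertible in $\cT_\cF$, and $\theta^*\theta-1$ is compact. So the upper triangular operator $\theta^*$ and the lower triangular operator $\theta^{-1}$ differ by a compact operator. It follows that the off-diagonal blocks of $\theta$ are compact. Its block diagonal part is invertible, and the unitary $U$ in the polar decomposition of this part is a block diagonal compact perturbation of $\theta$.

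Put $u=Uc$, $a_2=u^{-1}a$ and $x_2=x_1u$. Then $a_2$ and $x_2$ are controlled elements of $\cT_\cF$, both are compact perturbations of $1$, and $1-x_2a_2=p$. Let $R$ run through finite rank block diagonal projections increasing to $1$. Then $Ra_2R+R^\perp\to a_2$ and $Rx_2R+R^\perp\to x_2$ in norm. Applying Theorem~\ref{finite} on $R\fH$ for a sufficiently large $R$, we find a controlled $z'\in\cT_\cF$ such that $a_2+z'p$ has a controlled inverse in $\cT_\cF$. So there are controlled $z_\cF,y_\cF\in\cT_\cF$ with
\[ (a+z_\cF p)y_\cF=1 . \]

Let $(z_0,y)$ be a \textsc{wot}-cluster point of this net as $\cF$ increases. Then $z_0,y\in\cT$, and $(a+z_0p)y=1$ because $p$ has finite rank. By Theorem~\ref{known}(c), $y$ is a two-sided inverse. Take $z=z_0k$.
\end{pf}

\begin{prop}\label{one}
If $\cN$ is countable with finite dimensional atoms, then $\bsr(\cT)=1$.
\end{prop}

\begin{pf}
A countable nest is atomic. Let $a,x\in\cT$ and $r=1-xa$. By Remark~\ref{normal}, we may assume that $\Delta(a)=\Delta(x)=1$. Let $K_1$ be the constant of Lemma~\ref{narrow} for this pair, and let $\eps=1/(8K_1^2)$.

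Call a subnest $\cZ\subseteq\cN$ \emph{admissible} if $\|r_{N'\ominus N}\|_e\le\eps$ whenever the closed order interval $[N,N']$ of $\cN$ is disjoint from $\cZ$. The nest $\cN$ is admissible. It is compact in the order topology, and its subnests are closed, so the intersection of a chain of admissible subnests is admissible. By Zorn's lemma there is a minimal admissible subnest $\cZ$. Let $\cP$ be its set of atoms, which we call \emph{pieces}. They span $\fH$, since $\cZ$ is countable. The common endpoint of two adjacent pieces is isolated in $\cZ$ and cannot be removed. Hence
\begin{equation}\label{wide}
\|r_I\|_e>\eps\quad\text{whenever $I$ is the sum of two adjacent pieces.}
\end{equation}

We first solve the problem on each piece $J$. There are intervals $I_k$ increasing to $J$ with $\|r_{I_k}\|_e\le\eps$. Indeed, we may take intervals whose endpoints lie strictly between those of $J$, and adjoin the first and last atoms of $J$ if they exist. Lemma~\ref{narrow} gives $z_k$ and $y_k$ of norm at most $K_1$ with $(a_{I_k}+z_kr_{I_k})y_k=1$ on $I_k$. Let $(z,y)$ be a \textsc{wot}-cluster point. Each $r_{I_j}$ is the sum of a compact operator and an operator of norm at most $2\eps$. Compressing to $I_j$ and passing to the limit in $k$, we get
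\[ \big\|\big((a_J+zr_J)y-1\big)_{I_j}\big\|\le4\eps K_1^2=\tfrac12\quad\text{for all } j. \]
So $a_J+zr_J$ has a triangular right inverse of norm at most $2K_1$, and this is an inverse by Theorem~\ref{known}(c).

These bounds do not depend on $J$. So Remark~\ref{normal} gives $a',x'\in\cT$ with $\Delta_\cP(a')=\Delta_\cP(x')=1$ and $r'=1-x'a'\in\cT r$. It suffices to find an invertible element of $a'+\cT r$. Put
\[ \beta=rx'a'=r-rr'\in\cT r . \]
If $I$ is the sum of two adjacent pieces, then $(r_I')^2=0$, and so $r_I=\beta_I(1+r'_I)$. By \eqref{wide}, $\|\beta_I\|_e>\eps':=\eps/(1+\|r'\|)$.

Let $\cR$ be a maximal family of mutually orthogonal sums of two adjacent pieces. The sum of any four consecutive pieces contains a member of $\cR$. So does any interval containing infinitely many pieces. Indeed, an infinite countable compact chain has a limit point which is isolated among the limit points, and near it there is an infinite sequence of consecutive points.

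Let $S=1-a'$. By \eqref{weier}, after multiplying $a'$ by an invertible element, we may assume that $a'=1-T$ with $T=h_5(S)S^5$. Choose an orthonormal basis consisting of vectors in pieces, and let $(e_i)$ list those not annihilated by $T$. Let $J_i$ be the piece containing $e_i$. We claim that there is $R_i\in\cR$, later than $J_i$, with
\[ \|P(R_i^+)Te_i\|\le2^{-i-1}. \]
Let $Z_0=J_i^+$. Let $Z_{k+1}$ be the immediate successor of $Z_k$ in $\cZ$ if there is one, and $Z_k$ otherwise. Since $\Delta_\cP(S)=0$, we have $Se_i\perp Z_0$ and $SZ_k^\perp\subseteq Z_{k+1}^\perp$. So $0\ne Te_i\perp Z_4$. If $Z_0<\dots<Z_4$, take $R_i\subseteq Z_4\ominus Z_0$. Otherwise $Z_4$ is the intersection of a strictly decreasing sequence in $\cZ$. Then take $R_i\subseteq Z\ominus Z_4$, where $Z>Z_4$ in $\cZ$ is chosen so that $\|P(Z)Te_i\|\le2^{-i-1}$. This proves the claim. By Lemma~\ref{perturb}, we may now assume that $a'=1-\psi\varphi$ with $\psi e_i\perp R_i^+$.

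The restriction of $\beta_{R_i}$ to any closed subspace of finite codimension has norm greater than $\eps'$. So we can choose inductively unit vectors $v_i\in R_i$ such that $w_i=\beta_{R_i}v_i$ has norm at least $\eps'$ and
\[ \ip{v_i}{v_j}=\ip{w_i}{w_j}=\ip{\beta v_i}{w_j}=\ip{\beta v_j}{w_i}=0\quad\text{for } j<i. \]
Define bounded operators $v=\sum v_ie_i^*$ and $w=\sum\|w_i\|^{-2}e_iw_i^*$. Then $w\beta v=1$, and $v\varphi$ and $\psi w$ lie in $\cT$.

Finally, suppose that $\ip{r'v_i}{e_j}\ne0$. Then $J_j$ is contained in $R_i$ or is later than $R_i$. Since $R_j$ is later than $J_j$, and distinct members of $\cR$ are orthogonal, $R_j$ is later than $R_i$. Hence $v\varphi r'v_i\perp R_i^+$ for all $i$, and so $v\varphi r'vw\in\cT$. Lemma~\ref{absorb}, applied to $a'$ and $x'$ with $\cL=\cT r$, completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{one}.

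\medbreak
(b) By Theorem~\ref{known}(c), $\cT(\cN)$ is not finite, so $\bsr(\cT(\cN))\ge2$. Let $\fH_a$ be the closed span of the atoms. Since every interval contains an atom, $N\mapsto N\cap\fH_a$ is an order isomorphism of $\cN$ onto an atomic nest on $\fH_a$. For the same reason, an interval containing only finitely many atoms is spanned by them. So the isomorphism preserves dimensions. By the Similarity Theorem we may assume that $\cN$ is atomic, and Proposition~\ref{two} applies.

\medbreak
(c) There is either an infinite dimensional atom or an interval containing no atom. Compression to it maps $\cT(\cN)$ onto a nest algebra $\cT(\cM)$ all of whose intervals are infinite dimensional. By the Similarity Theorem, $\cM$ is similar to its infinite ampliation, so $\cT(\cM)$ contains a unital copy of $\cB(\ell^2)$. The rest is standard (compare \cite{DJ,F08}). For each $n$ there are $a_i,x_i\in\cT(\cM)$, $1\le i\le n+1$, with $\sum x_ia_i=1$ and $a_ix_j=\delta_{ij}$. Suppose that $\sum_{i\le n}y_i(a_i+z_ia_{n+1})=1$. Multiplying on the right by $x_j$ gives $y_j=x_j$ for $j\le n$, and $\sum_{i\le n}x_iz_i=x_{n+1}$. Multiplying the last equation on the left by $a_{n+1}$ gives $0=1$. Hence $\bsr(\cT(\cN))\ge\bsr(\cT(\cM))=\infty$.
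\end{pf}

\begin{cor}
Let $\cN$ be a countable nest with finite dimensional atoms, and let $\mathcal J$ be any two-sided ideal of $\cT(\cN)$. Then every left invertible element of $\cT(\cN)/\mathcal J$ is the image of an invertible element of $\cT(\cN)$. In particular, every quotient of $\cT(\cN)$ is finite.
\end{cor}

\begin{pf}
If $1-xa\in\mathcal J$, then an invertible element $a+z(1-xa)$ has the same image as $a$.
\end{pf}

We close with two questions. Our proof gives a very large value for the constant in Theorem~\ref{finite}, and its true size is of interest in the stabilization problem.

\smallskip
\noindent\textbf{Question 1.} Can $K(C)$ be taken to be a polynomial in $C$?

\smallskip
Lemma~\ref{room} needs only a subspace of each $V_I$, whereas Lemma~\ref{select} provides one spanned by basis vectors. This suggests asking whether its full strength is needed.

\smallskip
\noindent\textbf{Question 2.} Can Theorem~\ref{finite} be proved without the theorem of Marcus, Spielman and Srivastava?

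\begin{thebibliography}{99}

\bibitem{Arv} W.B. Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{Bass} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{BL} M. Bownik and I. Londner, \emph{On syndetic Riesz sequences}, Israel J. Math. \textbf{233} (2019); arXiv:1807.02619.

\bibitem{CS} G. Corach and F.D. Su\'arez, \emph{Extension problems and stable rank in commutative Banach algebras}, Topology Appl. \textbf{21} (1985), 1--8.

\bibitem{DS} W.N. Dale and M.C. Smith, \emph{Stabilizability and existence of system representations for discrete-time time-varying systems}, SIAM J. Control Optim. \textbf{31} (1993), 1538--1557.

\bibitem{Dav84} K.R. Davidson, \emph{Similarity and compact perturbations of nest algebras}, J. Reine Angew. Math. \textbf{348} (1984).

\bibitem{Dav88} K.R. Davidson, \emph{Nest algebras}, Pitman Research Notes in Mathematics \textbf{191}, Longman, 1988.

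\bibitem{DJ} K.R. Davidson and Y.Q. Ji, \emph{Topological stable rank of nest algebras}, Proc. London Math. Soc. \textbf{98} (2009); arXiv:0804.1388.

\bibitem{DLMR} K.R. Davidson, R. Levene, L.W. Marcoux and H. Radjavi, \emph{On the topological stable rank of non-selfadjoint operator algebras}, Math. Ann. \textbf{341} (2008); arXiv:0706.2447.

\bibitem{F04} A. Feintuch, \emph{The strong stabilization problem for linear time-varying systems}, in: Unsolved Problems in Mathematical Systems and Control Theory, Princeton University Press, 2004, 194--196.

\bibitem{F08} A. Feintuch, \emph{On strong stabilization for linear continuous time time-varying systems}, Systems Control Lett. \textbf{57} (2008), 691--695.

\bibitem{F10} A. Feintuch, \emph{The stable rank of a nest algebra and strong stabilization of linear time-varying systems}, Oper. Theory Adv. Appl. \textbf{197}, Birkh\"auser, 2010.

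\bibitem{F12} A. Feintuch, \emph{On the strong stabilization of slowly time-varying linear systems}, Systems Control Lett. \textbf{61} (2012), 112--116.

\bibitem{Gar} J.B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{MSS} A.W. Marcus, D.A. Spielman and N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

\bibitem{Orr} J.L. Orr, \emph{The maximal two-sided ideals of nest algebras}, J. Operator Theory \textbf{73} (2015); arXiv:1401.1433.

\bibitem{Par} S. Parrott, \emph{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem}, J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem{Rie} M.A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. \textbf{46} (1983), 301--333.

\bibitem{Treil} S. Treil, \emph{The stable rank of the algebra $H^\infty$ equals $1$}, J. Funct. Anal. \textbf{109} (1992), 130--154.

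\bibitem{Vas71} L.N. Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\bibitem{Vas84} L.N. Vaserstein, \emph{Bass's first stable range condition}, J. Pure Appl. Algebra \textbf{34} (1984), 319--330.

\end{thebibliography}

\end{document}
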